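# A short proof of the structure theorem for braided non-semisimple near-group categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sebbag proved that a braided non-semisimple near-group category has fusion rule $(G,0)$, that its Müger centre is Tannakian, and that its modularization contains a Lagrangian subcategory $\operatorname{sRep}(W)$. We give a short proof. Its main tool is a general lemma: if the composition factors of an object are invertible and centralize a simple object $Z$, then the object itself centralizes $Z$. The proof also shows that $G$ is an elementary abelian $2$-group.

## 1. The theorem

We work over an algebraically closed field of characteristic $0$. A *non-semisimple near-group category* [Se] is a finite tensor category with a decomposition $\mathcal C=\mathcal D\oplus\mathcal M$ of abelian categories such that:

- $\mathcal D$ is a non-semisimple tensor subcategory whose simple objects are invertible;
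- $\mathcal M$ consists of the direct sums of copies of one simple projective object $Q$.

Let $G$ be the group of simple objects of $\mathcal D$, and let $P(g)=g\otimes P(\mathbf 1)$ be the projective cover of $g\in G$. Since $Q$ is the only non-invertible simple object, $Q^*\cong Q\cong g\otimes Q$. Hence $\operatorname{Hom}(g,Q\otimes Q)$ and $\operatorname{Hom}(Q\otimes Q,g)$ are one-dimensional. As $Q\otimes Q$ is projective,
$$Q\otimes Q\cong\bigoplus_{g\in G}P(g)\ \oplus\ Q^{\oplus r}\tag{1}$$
for some $r\ge0$. We write $\operatorname{sRep}(V)$ for the symmetric tensor category of finite-dimensional supermodules over the exterior algebra $\Lambda V$, with $V$ odd and primitive.

**Theorem.** *Let $\mathcal C$ be a braided non-semisimple near-group category.*

**(A)** *We have $r=0$, and $\operatorname{FPdim}\mathcal C$ is an integer.*

**(B)** *The Müger centre $\mathcal Z_2(\mathcal C)$ is $\operatorname{Rep}K$ for a finite abelian group $K$. The de-equivariantization $\mathcal C_K=\mathcal D_K\oplus\mathcal M_K$ is non-degenerate, so that*
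$$\operatorname{Rep}K\to\mathcal C\to\mathcal C_K$$
*is a modularization exact sequence. Moreover:*

1. *$\mathcal D_K$ is non-semisimple, its simple objects are $\mathbf 1$ and an invertible object $S$, and $\mathcal Z_2(\mathcal D_K)=\langle S\rangle\simeq\operatorname{sVec}$.*
2. *$\mathcal M_K$ is semisimple with $t\in\{1,2\}$ simple objects, which are interchanged by $S$ if $t=2$. The category $\mathcal C_K$ is near-group if and only if $t=1$.*
3. *$\mathcal D_K$ is $\operatorname{sRep}(W\oplus W^*)$ with a non-symmetric braiding, where $n=\dim W\ge1$, and $\mathcal C_K$ has a Lagrangian subcategory braided equivalent to $\operatorname{sRep}(W)$.*

**(C)** *We have $G\cong(\mathbb Z/2)^m$ and $K\cong(\mathbb Z/2)^{m-1}$ for some $m\ge1$. Also $\operatorname{FPdim}P(\mathbf 1)=4^n$ and $\operatorname{FPdim}Q=2^{n+m/2}$.*

### Previous results

Parts (A) and (B) are Theorems 1 and 2 of Sebbag [Se], whose proof is the only earlier one we know. He also obtains the dimensions in (C) and shows that $G$ is an abelian $2$-group.

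Gelaki and Sebbag [GS] classified the non-degenerate categories with a Lagrangian subcategory $\operatorname{sRep}(W)$. The semisimple braided case is due to Siehler [Si] and Thornton [T]. Non-semisimple near-group categories with a fiber functor, not assumed braided, are studied in [ES].

### What is new

The proof in [Se] has two long parts, and we replace both.

The first part shows that $\mathcal D\not\subset\mathcal Z_2(\mathcal C)$. It de-equivariantizes, passes to modules over an exterior algebra, and constructs canonical connections on these modules. It proves the connections monoidal by a vanishing theorem for Davydov–Yetter cohomology, and flat by means of the universal grading. The contradiction is reached in a further module category. We use instead Lemma 3 and one argument in the Drinfeld centre (Proposition 4).

The second part shows that $\mathcal Z_2(\mathcal C)$ is Tannakian and that $K$ is a $2$-group. It uses an auxiliary de-equivariantization, a group action on it, and twisted group algebras. We use instead three commutation relations on $Q\otimes Q$ (Proposition 5). These give the stronger conclusion that $G$ has exponent $2$, as in Siehler's semisimple theorem for $r=0$.

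No result of [Se] is used. The classification theorems we quote, (F3) and (F5) below, are also quoted in [Se]. The auxiliary statement $\mathcal D\not\subset\mathcal Z_2(\mathcal C)$ is proved there for non-pointed $\mathcal D$ as well. The theorem does not need that generality, and we do not address it.

## 2. Conventions and quoted facts

We suppress associators. Tensor subcategories are full and closed under subquotients, and $\langle X\rangle$ is the one generated by $X$.

The braiding is $c$, and $s_{X,Y}=c_{Y,X}\circ c_{X,Y}$. Objects $X,Y$ *centralize* each other if $s_{X,Y}=\mathrm{id}$. The centralizer $\mathcal A'$ of any family of objects $\mathcal A$ is a tensor subcategory, and $\mathcal A$ is *Lagrangian* if $\mathcal A'=\mathcal A$. The hexagon axioms give
$$s_{X,Y\otimes Y'}=(s_{X,Y}\otimes\mathrm{id})\circ(c_{X,Y}^{-1}\otimes\mathrm{id})\circ(\mathrm{id}\otimes s_{X,Y'})\circ(c_{X,Y}\otimes\mathrm{id}).\tag{2}$$
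For invertible $a$, define the scalar $q(a)$ by $c_{a,a}=q(a)\,\mathrm{id}$. Then $q(a^j)=q(a)^{j^2}$.

A braided category $\mathcal B$ embeds in its Drinfeld centre $\mathcal Z(\mathcal B)$ in two ways, by $X_+=(X,c_{X,-})$ and $X_-=(X,c_{-,X}^{-1})$. Directly from the definitions, the images $\mathcal B_+$ and $\mathcal B_-$ are each other's centralizers, and $\mathcal B_+\cap\mathcal B_-=\mathcal Z_2(\mathcal B)_+$.

We use the following published facts about finite tensor categories.

**(F1)** [EO; EGNO, Chapters 4 and 6]. Tensoring with a non-zero object is exact and faithful, and preserves projectives. A surjective tensor functor preserves projectives. A proper tensor subcategory has smaller Frobenius–Perron dimension. In characteristic $0$ we have $\operatorname{Ext}^1(\mathbf 1,\mathbf 1)=0$.

**(F2)** [Sh, Theorems 1.1 and 4.9; EGNO, Proposition 8.6.3]. Drinfeld centres are non-degenerate. If $\mathcal A$ is a tensor subcategory of a non-degenerate category $\mathcal B$, then $\operatorname{FPdim}\mathcal A\cdot\operatorname{FPdim}\mathcal A'=\operatorname{FPdim}\mathcal B$. Hence $\mathcal A''=\mathcal A$.

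**(F3)** [D]. A symmetric finite tensor category is a category of representations of a finite supergroup $\Gamma\ltimes V$. Its semisimple objects are those killed by the odd part $V$. So tensor products of its simple objects are semisimple.

**(F4)** De-equivariantization [EGNO, §8.23; BrN]. Let $H$ be a group of invertible objects of a braided category $\mathcal B$, with $q|_H=1$. Then $H$ spans $\operatorname{Rep}K$ for $K=\widehat H$, and $A=\bigoplus_{h\in H}h$ is a commutative separable algebra. The $A$-modules form a finite tensor category $\mathcal B_K$ of dimension $\operatorname{FPdim}\mathcal B/|K|$.

The functor $F=-\otimes A$ is a tensor functor, left adjoint to the exact forgetful functor, and $F(h)\cong\mathbf 1$ for $h\in H$. Each module is a direct summand of the free module on its underlying object. If $H\subset\mathcal Z_2(\mathcal B)$, then $\operatorname{Rep}K\to\mathcal B\to\mathcal B_K$ is an exact sequence of braided tensor categories.

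**(F5)** Suppose that the simple objects of a braided category $\mathcal B$ are $\mathbf 1$ and an invertible $S$ with $q(S)=-1$, so that $\langle S\rangle\simeq\operatorname{sVec}$. Then $\mathcal B\simeq\operatorname{sRep}(V)$ as a tensor category [EG, Theorem 3.1]. The equivalence can be chosen so that the braiding is the super flip composed with the action of $\exp\beta$, for an antisymmetric tensor $\beta\in V\otimes V$ ([PV], [CC]; see also [BoN]).

Fact (F5) is used only for (B3) and the dimension formulas that follow from it.

### A notation

Fix an invertible object $a$ in a braided category. For each object $Y$, the space $\bigoplus_{j\ge0}\operatorname{Hom}(a^{\otimes j}\otimes Y,Y)$ is a graded algebra with product
$$fh=f\circ(\mathrm{id}_{a^{\otimes j}}\otimes h),\qquad j=\deg f.$$
The algebras of $Y$ and $Y'$ map homomorphically to the algebra of $Y\otimes Y'$ by
$$f_{(1)}=f\otimes\mathrm{id}_{Y'},\qquad h_{(2)}=(\mathrm{id}_Y\otimes h)\circ(c_{a^{\otimes j},Y}\otimes\mathrm{id}_{Y'}),\quad j=\deg h.$$
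If $f$ and $h$ have degree one, then
$$h_{(2)}f_{(1)}=q(a)\,f_{(1)}h_{(2)}.\tag{3}$$
Indeed, $f_{(1)}h_{(2)}=(f\otimes h)\circ(\mathrm{id}_a\otimes c_{a,Y}\otimes\mathrm{id})$. By naturality, $h_{(2)}f_{(1)}=(f\otimes h)\circ(c_{a,a\otimes Y}\otimes\mathrm{id})$, and the hexagon axiom gives (3).

## 3. A centralizer lemma

In this section $\mathcal B$ is any braided finite tensor category.

**Lemma 1.** *If $a$ is invertible and $q(a)=1$, then $\operatorname{Ext}^1(a,\mathbf 1)=0$.*

*Proof.* Apply (F4) to the group generated by $a$. The space $\operatorname{Ext}^1(a,\mathbf 1)\cong\operatorname{Ext}^1(\mathbf 1,a^{-1})$ is a summand of $\operatorname{Ext}^1_{\mathcal B}(\mathbf 1,A)\cong\operatorname{Ext}^1_{\mathcal B_K}(\mathbf 1,\mathbf 1)=0$. ∎

The next lemma adapts the classical fact that a finite-dimensional Hopf algebra in characteristic $0$ has no non-zero primitive elements.

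**Lemma 2.** *Let $a\in\mathcal B$ be invertible with $q(a)=\pm1$. Let $\theta_Y:a\otimes Y\to Y$ be natural in $Y\in\mathcal B$ and satisfy the Leibniz rule*
$$\theta_{Y\otimes Y'}=(\theta_Y)_{(1)}+(\theta_{Y'})_{(2)}.\tag{4}$$
*Then $\theta_Y^2=0$ for all $Y$.*

*Proof.* Suppose $q(a)=1$. Rule (4) says that
$$\begin{pmatrix}\mathrm{id}_Y&\theta_Y\\0&c_{a,Y}\end{pmatrix}:(\mathbf 1\oplus a)\otimes Y\to Y\otimes(\mathbf 1\oplus a)$$
is a half-braiding. It defines an extension of $a_+$ by $\mathbf 1$, which splits by Lemma 1 applied to $\mathcal Z(\mathcal B)$. A splitting $(\nu,\mathrm{id}):a\to\mathbf 1\oplus a$ commutes with the half-braidings, so
$$\nu\otimes\mathrm{id}_Y+\theta_Y=(\mathrm{id}_Y\otimes\nu)\circ c_{a,Y}=\nu\otimes\mathrm{id}_Y.$$
Thus $\theta=0$.

Suppose $q(a)=-1$. By (3), the two terms on the right of (4) anticommute. So $\theta^2$ satisfies (4) with $a^2$ in place of $a$. Since $q(a^2)=1$, the first case gives $\theta^2=0$. ∎

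**Lemma 3.** *Let $Z\in\mathcal B$ be simple. If all composition factors of $X$ are invertible and centralize $Z$, then $X$ centralizes $Z$.*

*Proof.* Let $X$ be a counterexample of minimal length. Its length is at least $2$. After tensoring $X$ with the inverse of a simple subobject, we have an embedding $i:\mathbf 1\to X$. Choose a simple quotient $\pi:X\to a$ with $\pi\circ i=0$.

By minimality, $\ker\pi$ and $\operatorname{coker}i$ centralize $Z$, and hence every $Y\in\langle Z\rangle$. So $s_{X,Y}-\mathrm{id}$ kills $\ker\pi\otimes Y$ and has image in $\operatorname{im}i\otimes Y$. Writing $[f]=(i\otimes\mathrm{id})\circ f\circ(\pi\otimes\mathrm{id})$, we obtain
$$s_{X,Y}=\mathrm{id}+[\theta_Y]$$
for a unique $\theta_Y:a\otimes Y\to Y$, natural in $Y\in\langle Z\rangle$. By naturality of the braiding, (2) becomes
$$\mathrm{id}+[\theta_{Y\otimes Y'}]=\bigl(\mathrm{id}+[(\theta_Y)_{(1)}]\bigr)\circ\bigl(\mathrm{id}+[(\theta_{Y'})_{(2)}]\bigr).$$
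The composite of two bracketed terms is zero because $\pi\circ i=0$. Hence $\theta$ satisfies (4).

Since $X$ is a counterexample, $\theta_Z\ne0$. As $Z$ is simple, $\theta_Z:a\otimes Z\to Z$ is an isomorphism. So $a$ embeds in $Z\otimes Z^*$ and lies in $\langle Z\rangle$. Since $a$ also centralizes $\langle Z\rangle$, we have $q(a)^2=1$. Lemma 2, applied to $\langle Z\rangle$, now gives $\theta_Z^2=0$. This is impossible for an isomorphism. ∎

The triangular form of $s-\mathrm{id}$ on an extension, used here and in the next proof, also appears in [GS, §3], in an argument credited there in part to Etingof.

## 4. Proof of (A)

We return to $\mathcal C$. By (1), $Q$ generates $\mathcal C$, and $Q\otimes Q$ is not semisimple. So $\mathcal C$ is not symmetric, by (F3). Hence $Q\notin\mathcal Z_2(\mathcal C)$, that is,
$$\mathcal Z_2(\mathcal C)\subset\mathcal D.\tag{5}$$

Since $g\otimes Q$ is simple, $s_{g,Q}$ is a scalar $\lambda(g)$. By (2), $\lambda$ is a character of $G$, and $s_{g,Q\otimes Q}=\lambda(g)^2$. As $\mathbf 1$ is a quotient of $Q\otimes Q$, we get
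$$\lambda(g)=\pm1,\qquad s_{g,Q\otimes Q}=\mathrm{id}.\tag{6}$$

**Proposition 4.** *The character $\lambda$ is non-trivial.*

*Proof.* Suppose $\lambda=1$. We work in $\mathcal Z(\mathcal C)$ and take all centralizers there. Consider two tensor subcategories:

- $\mathcal G$, the direct sums of the objects $g_+$ with $g\in G$;
- $\mathcal P$, the objects all of whose composition factors lie in $\mathcal G$.

Then $\mathcal G\subset\mathcal D_+\subset\mathcal P$, so $\mathcal P'\subset\mathcal G'$. Lemma 3 says that
$$\text{every simple object of }\mathcal G'\text{ lies in }\mathcal P'.\tag{7}$$
We will prove that $\mathcal G'=\mathcal P'$. Then (F2) gives $\mathcal G=\mathcal P$, so $\mathcal D$ is semisimple, a contradiction.

*Step 1: a projective object of $\mathcal P'$.* The simple objects $Q_+$ and $Q_-$ lie in $\mathcal G'$, the first because $\lambda=1$ and the second automatically. They generate $\mathcal C_+$ and $\mathcal C_-$, so $\mathcal C_\pm\subset\mathcal P'$ by (7). Using (5),
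$$\mathcal P\subset\mathcal C_+'\cap\mathcal C_-'=\mathcal Z_2(\mathcal C)_+\subset\mathcal D_+\subset\mathcal P.$$
All these inclusions are therefore equalities. By (F2), $\mathcal P'$ is the subcategory generated by $\mathcal C_+$ and $\mathcal C_-$. Thus $X\boxtimes Y\mapsto X_+\otimes Y_-$ is a surjective tensor functor $\mathcal C\boxtimes\mathcal C\to\mathcal P'$. By (F1), the object
$$P=P(\mathbf 1)_+\otimes P(\mathbf 1)_-$$
is projective in $\mathcal P'$. It surjects onto $\mathbf 1$. It lies in $\mathcal P$, because $P(\mathbf 1)\in\mathcal D=\mathcal Z_2(\mathcal C)$ gives $P(\mathbf 1)_-=P(\mathbf 1)_+$.

*Step 2: $P$ is projective in $\mathcal G'$.* Take an exact sequence $0\to Z\to E\to P\to0$ in $\mathcal G'$ with $Z$ simple. To split it, it suffices by Step 1 to show that $E\in\mathcal P'$.

If $Z\in\mathcal G$, then $E\in\mathcal P\subset\mathcal C_+\subset\mathcal P'$. Otherwise, let $X\in\mathcal P$. Both $Z$ and $P$ centralize $X$, so $s_{X,E}-\mathrm{id}$ factors through a morphism $X\otimes P\to X\otimes Z$. All composition factors of the source lie in $\mathcal G$, and none of those of the target do. So this morphism is zero, and again $E\in\mathcal P'$.

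*Step 3: conclusion.* Let $Y\in\mathcal G'$ have composition factors $Z_j$. The objects $P\otimes Z_j$ are projective in $\mathcal G'$, so $P\otimes Y\cong\bigoplus_jP\otimes Z_j$. This lies in $\mathcal P'$ by (7), and so does its quotient $Y$. Hence $\mathcal G'=\mathcal P'$. ∎

Choose $g$ with $\lambda(g)=-1$. By (6), $g$ centralizes $Q\otimes Q$, but it does not centralize $Q$. So $Q$ is not a summand of $Q\otimes Q$, and $r=0$.

Put $d=\operatorname{FPdim}P(\mathbf 1)$. This is the length of $P(\mathbf 1)$, an integer greater than $1$. By (1),
$$\operatorname{FPdim}\mathcal D=(\operatorname{FPdim}Q)^2=|G|\,d,\qquad\operatorname{FPdim}\mathcal C=2|G|\,d.\tag{8}$$
This proves (A).

## 5. The invertible objects

As in [Si] and [Se], we let the braiding act on the one-dimensional spaces of maps from an invertible object to a tensor square.

**Proposition 5.** *For every $g\in G$ we have $g^2=1$ and $q(g)=\lambda(g)$.*

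*Proof.* Write $q=q(g)$ and $\lambda=\lambda(g)$, and choose an isomorphism $\phi:g\otimes Q\to Q$. In the graded algebra of $Q\otimes Q$, with $a=g$, put
$$x=\phi_{(1)},\qquad y=\phi_{(2)},\qquad c=c_{Q,Q}.$$
These satisfy
$$yx=q\,xy,\qquad cx=yc,\qquad cy=\lambda\,xc.\tag{9}$$
The first relation is (3). The other two follow by applying the hexagon axioms to the naturality identities
$$c\circ(\phi\otimes\mathrm{id})=(\mathrm{id}\otimes\phi)\circ c_{g\otimes Q,Q},\qquad c\circ(\mathrm{id}\otimes\phi)=(\phi\otimes\mathrm{id})\circ c_{Q,g\otimes Q}.$$
We also have
$$g^\ell=1\ \Longrightarrow\ x^\ell=y^\ell.\tag{10}$$
Indeed, Schur's lemma gives $\phi^\ell=\nu\otimes\mathrm{id}_Q$ for some $\nu:g^{\otimes\ell}\to\mathbf 1$. Then $x^\ell$ and $y^\ell$ both equal $\nu\otimes\mathrm{id}_{Q\otimes Q}$.

As $x$ is an isomorphism, it can be cancelled on the right, and $y=Tx$ for an automorphism $T$ of $Q\otimes Q$. From (9) we get $Tx=q\,xT$ and $TcTx=\lambda\,yc=\lambda\,cx$. Therefore
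$$y^j=q^{-j(j-1)/2}\,T^jx^j,\qquad TcT=\lambda c.\tag{11}$$

By (10) and (11), some positive power of $T$ is a non-zero scalar. So $Q\otimes Q$ is a direct sum of eigenobjects of $T$. Since $r=0$, each non-zero eigenobject contains some $h\in G$. On the line $\operatorname{Hom}(h,Q\otimes Q)$ both $T$ and $c$ act by non-zero scalars, so by (11) the eigenvalue of $T$ has square $\lambda$. Hence $T^2=\lambda$, and
$$y^2=q^{-1}\lambda\,x^2.\tag{12}$$

Put $b=g\otimes g$. Equation (12) says that
$$\mathrm{id}_Q\otimes\phi^2=\psi\otimes\mathrm{id}_Q,\qquad\text{where }\ \psi=q^{-1}\lambda\,\phi^2\circ c_{b,Q}^{-1}:Q\otimes b\xrightarrow{\ \sim\ }Q.$$
So the non-zero map $\alpha=\mathrm{ev}_Q\circ(\mathrm{id}_{Q^*}\otimes\psi):Q^*\otimes Q\otimes b\to\mathbf 1$ satisfies $\alpha\otimes\mathrm{id}_Q=\mathrm{ev}_Q\otimes\phi^2$. As $-\otimes Q$ is faithful, $\alpha$ vanishes on $\ker(\mathrm{ev}_Q)\otimes b$. It thus induces a non-zero map $b\to\mathbf 1$, and so $g^2=1$.

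Now (10) gives $x^2=y^2$, and (12) gives $q=\lambda$. ∎

## 6. Proof of (B) and (C)

The remaining deductions are routine. The bound on $t$ and the dimension counts are essentially those of [Se].

**The Müger centre.** Let $H=\ker\lambda$. It has index $2$ in $G$, by (6) and Proposition 4. By (5), and because $Q$ generates $\mathcal C$, the simple objects of $\mathcal Z_2(\mathcal C)$ are exactly the elements of $H$. Proposition 5 gives $q|_H=1$, so by Lemma 1 all extensions between them split. Thus $\mathcal Z_2(\mathcal C)=\operatorname{Rep}K$ with $K=\widehat H$, and (F4) gives the exact sequence. Since the algebra $A$ lies in $\mathcal D$, we have $\mathcal C_K=\mathcal D_K\oplus\mathcal M_K$.

**Non-degeneracy.** Fix $g\in G\setminus H$ and put $S=F(g)$. Then $q(S)=\lambda(g)=-1$, so $\langle S\rangle\simeq\operatorname{sVec}$. By adjunction, every simple object of $\mathcal D_K$ receives a non-zero map from an invertible object $F(g')$ with $g'\in G$. It is therefore $\mathbf 1$ or $S$.

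By (1) and (6), $s_{g,X}$ equals $1$ for $X\in\mathcal D$. It equals $-1$ for $X\in\mathcal M$. Passing to summands of free modules, $s_{S,Y}$ equals $1$ for $Y\in\mathcal D_K$ and $-1$ for $Y\in\mathcal M_K$. Since $\mathcal M_K\neq0$, the only simple object of $\mathcal Z_2(\mathcal C_K)$ is $\mathbf 1$. As $\operatorname{Ext}^1(\mathbf 1,\mathbf 1)=0$, the category $\mathcal C_K$ is non-degenerate.

**(B1).** By (8), $\operatorname{FPdim}\mathcal D_K=2d>2$, so $\mathcal D_K$ is not semisimple. Also $\operatorname{FPdim}\mathcal C_K=4d$, so the centralizer of $\mathcal D_K$ in $\mathcal C_K$ has dimension $2$ by (F2). It contains $S$, so it equals $\langle S\rangle$. In particular $\mathcal Z_2(\mathcal D_K)=\langle S\rangle$.

**(B2).** Every object of $\mathcal M_K$ is a summand of a multiple of the projective object $F(Q)$. So $\mathcal M_K$ is semisimple. Its simple objects are not invertible, because $\mathbf 1$ is not projective.

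Let $Y,Y'$ be two of them. Then $Y'\otimes Y^*$ is a non-zero summand of $F(Q\otimes Q)\in\mathcal D_K$, so it has $\mathbf 1$ or $S$ as a subobject. Hence $Y'\cong Y$ or $Y'\cong S\otimes Y$. This gives all of (B2).

**(B3).** By (F5), $\mathcal D_K$ is $\operatorname{sRep}(V)$ with the braiding defined by an alternating form $\beta$ on $V^*$. Here $V\ne0$ by (B1). For a subspace $L\subset V^*$, the surjection $V\to L^*$ makes $\operatorname{sRep}(L^*)$ a tensor subcategory, with braiding defined by $\beta|_L$.

If $L$ is the radical of $\beta$, this subcategory lies in $\mathcal Z_2(\mathcal D_K)=\operatorname{sVec}$, so $L=0$. Thus $\beta$ is symplectic, and $\dim V=2n$ with $n\ge1$.

Now take $L$ isotropic of dimension $n$ and put $W=L^*$, so that $V\cong W\oplus W^*$. The subcategory $\mathcal L=\operatorname{sRep}(W)$ carries its standard symmetric braiding, so $\mathcal L\subset\mathcal L'$. We have
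$$\operatorname{FPdim}\mathcal L=2^{n+1},\qquad\operatorname{FPdim}\mathcal C_K=2\operatorname{FPdim}\mathcal D_K=2^{2n+2}.$$
By (F2), $\operatorname{FPdim}\mathcal L'=2^{n+1}$. Hence $\mathcal L'=\mathcal L$.

**(C).** The group $G$ has exponent $2$ by Proposition 5, and $K$ is dual to a subgroup of index $2$. Finally, $2d=\operatorname{FPdim}\mathcal D_K=2^{2n+1}$ gives $d=4^n$, and (8) gives $\operatorname{FPdim}Q=2^{n+m/2}$. The theorem is proved. ∎
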